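\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\av}{av}
\DeclareMathOperator*{\osc}{osc}

\title{Uniform Rates for SDE with Sparsely Sampled Paths:\\ a Proof without Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the almost sure uniform rates of Mohammadi, Santoro and Panaretos for estimating the drift and diffusion of a linear Stochastic Differential Equation (SDE) from $n$ independent paths, each measured with noise at $r(n)\geq2$ random times. We give a short and self-contained proof, for the same estimators, rates and moment assumptions, and for arbitrary $r(n)$. It rests on the inequality $\exp(y-|y|^p)\leq 1+y+y^2$, applied to the supremum of each path's contribution over a small cell. This one step deals with heavy tails and with uniformity, and no concentration inequality is quoted. The original statement does not restrict the bandwidths, although its proof does. We show that the statement is false without a restriction, and we work under one that is implied by the restriction in the original proof. We also identify cases where it is unnecessary, including dense sampling and deterministic initial values.
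\end{abstract}

\tableofcontents

\section{Introduction}

Given its initial law, the solution of the linear equation
\begin{equation}\label{sde}
dX(t)=\mu(t)X(t)\,dt+\sigma(t)\,dB(t),\qquad t\in[0,1],
\end{equation}
is described by two functions of time, the \emph{drift} $\mu$ and the \emph{diffusion} $\sigma$. Both concern infinitesimal increments, which cannot be seen when a path is measured a few times and with noise. Mohammadi, Santoro and Panaretos \cite{MSP} showed that replication compensates for this: with many independent paths, two measurements on each suffice to estimate $\mu$ and $\sigma^2$ uniformly, at explicit almost sure rates. The purpose of this article is to give a simpler proof of that result \cite[Theorem 2]{MSP}. We first recall its background and the existing arguments.

\subsubsection*{Inference for Replicated SDE}

Nonparametric drift estimation from independent, continuously observed paths was studied by Comte and Genon-Catalot \cite{CGC} and by Marie and Rosier \cite{MR}. For sparse and noisy data, the method of \cite{MSP} expresses $\mu$ and $\sigma^2$ through the first two moments of $X$ and their derivatives. These are estimated by the pooled smoothers of Functional Data Analysis (FDA; see Yao, M\"uller and Wang \cite{YMW}). The second moment is smoothed on one side of the diagonal only, as proposed by Mohammadi and Panaretos \cite{MP}. Jha, Dhar and Panda \cite{JDP} have since considered equations with jumps.

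\subsubsection*{Uniform Rates in FDA}

The difficulty lies in the uniform convergence of the pooled smoothers. The standard argument is that of Li and Hsing \cite{LH}, who build on H\"ardle, Janssen and Serfling \cite{HJS}; see also Zhang and Wang \cite{ZW}. One truncates the responses, applies Bernstein's inequality on a grid, controls the error between grid points, and finally bounds the discarded part and its mean. Zhou, Wei and Yao \cite{ZWY} add a second truncation in order to reach all sampling regimes.

The proof in \cite{MSP} belongs to the same family. It splits the error into four variance terms and a bias term, and splits each variance term over four regions. The central region is then treated by a Fourier representation of the kernel, a truncation and Bennett's inequality.

\subsection{Our Contributions}

\begin{enumerate}
\item We derive Theorems 1 and 2 of \cite{MSP} from a single lemma on averages of random functions (Lemma \ref{lem}), which is proved in a few lines from Markov's inequality. The responses are never truncated or split into signal and noise, and there is no random error between grid points to control. The same computation covers the mean, the second moment and both design matrices, with kernels that may have jumps and unbounded support. Apart from the explicit solution of \eqref{sde}, the only other probabilistic tools are the Borel--Cantelli lemma, the strong law of large numbers and Doob's $L^p$ inequality.

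\item We make the role of the bandwidths explicit. Read with unrestricted bandwidths, \cite[Theorem 2]{MSP} is false (Proposition \ref{prop:counter}). Our bandwidth condition follows from the one used inside the original proof; Remark \ref{rem:compare} compares all the hypotheses.

\item We show that this condition can often be dropped (Proposition \ref{prop:drop}), which also yields the dense rates of \cite{MSP}.
\end{enumerate}

The complete proof of the two theorems is the first part of the Appendix. It does not depend on Section \ref{sec:ext}, and it uses no result of \cite{MSP} or of the FDA literature.

\section{Model and Measurement Scheme}

Let $X_1,X_2,\dots$ be independent copies of the solution of \eqref{sde}, where $X(0)$ is independent of the Brownian motion $B$. At stage $n$ the data are the times $T_{ij}$ and the values
\[
Y_{ij}=X_i(T_{ij})+U_{ij},\qquad i=1,\dots,n,\quad j=1,\dots,r,
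\]
where:
\begin{itemize}
\item[i.] $\{U_{ij}\}_{i,j\geq1}$ is an array of i.i.d.\ centred errors;
\item[ii.] $T_{i1}<\dots<T_{ir}$ are the ordered values of $\tilde T_{i1},\dots,\tilde T_{ir}$, and the $\tilde T_{ij}$ are i.i.d.\ with density $f$ on $[0,1]$;
\item[iii.] $r=r(n)\geq2$ is an arbitrary sequence;
\item[iv.] the paths, the errors and the design are mutually independent.
\end{itemize}
The designs at different stages may be related in any way. The probability space is complete, so that the suprema below are measurable.

We write $\|\cdot\|$ for the supremum norm and put $\ell=(\log n)/n$. The letters $c,C$ denote positive constants that do not depend on $n$ or on the point of estimation. In almost sure statements, the constant in $O(\cdot)$ may be random.

\section{Methodology and Theory}\label{sec:main}

\subsection{Motivation and Strategy}

Our argument has three steps.

\subsubsection*{Step 1: A penalty in place of truncation}
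For every $p\geq1$,
\begin{equation}\label{key}
\exp(y-|y|^p)\leq 1+y+y^2,\qquad y\in\R.
\end{equation}
Indeed $e^y\leq1+y+y^2$ for $y\leq1$, and the left side is at most $1$ for $y\geq1$. Thus a sum of independent, square integrable variables $y_i$ obeys a Chernoff bound once the penalty $\sum|y_i|^p$ is subtracted. The penalties at all points of estimation will be dominated by a single i.i.d.\ sum, to which the strong law applies.

Placing a random penalty in the exponent is an idea from the theory of self-normalised sums. See Bercu and Touati \cite{BT}, Fan, Grama and Liu \cite{FGL}, and Delyon \cite{Del}, who uses $\exp(y-y^2/6)\leq1+y+y^2/3$. Catoni \cite{Cat} uses a related device for robust estimation.

\subsubsection*{Step 2: Taking the supremum inside the sum}
We let $y_i$ be a multiple of the \emph{supremum} of the $i$th path's contribution over a small cell. This is the classical bracketing device (see \cite[Section 2.4]{VW}). It suits \eqref{key}, which asks for neither centring nor boundedness, and it requires regularity of the kernel only in expectation.

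\subsubsection*{Step 3: Normal equations and plug-in}
The first two steps show that both sides of the normal equations are uniformly close to their expectations. What remains is deterministic. Convexity of the domain gives invertibility in the interior, on the diagonal and at the corners all at once.

\subsection{Mean, covariance, drift and diffusion}

Put $m(t)=\E X(t)$ and $D(t)=\E X(t)^2$, and let $G(t,s)=\E[X(t)X(s)]$ on the triangle $\bigtriangleup=\{0\leq t\leq s\leq1\}$. We assume:
\begin{itemize}
\item[\textbf{C(0)}] $\mu,\sigma\in C^d[0,1]$ for some integer $d\geq1$.
\item[\textbf{C(1)}] $m(0)\neq0$.
\end{itemize}
The identities below are those of \cite{MSP}, where the last is obtained by applying It\^o's formula to a stopped process. We read them off the solution.

\begin{proposition}\label{prop:moments}
Assume \textbf{C(0)} and $\E|X(0)|^\rho<\infty$ for some $\rho\geq2$. Then $\E\|X\|^\rho<\infty$, the functions $m$ and $G$ are of class $C^{d+1}$, and $m(t)=m(0)\exp\int_0^t\mu$. Moreover $\sigma^2=\partial D-2\mu D$, and
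\begin{equation}\label{pde}
\sigma^2(t)=\partial_tG(t,s)-\mu(t)D(t)-\int_t^s\mu(u)\,\partial_tG(t,u)\,du,\qquad (t,s)\in\bigtriangleup.
\end{equation}
\end{proposition}

\subsection{Estimators}

The two smoothers of \cite{MSP} are the cases $k=1$ and $k=2$ of one construction. The domain, target and bandwidth are
\[
(\Delta,g,h)=([0,1],m,h_m)\ \text{ if }k=1,\qquad
(\Delta,g,h)=(\bigtriangleup,G,h_G)\ \text{ if }k=2.
\]
For $J=\{j_1<\dots<j_k\}\subset\{1,\dots,r\}$ let $T_{iJ}=(T_{ij_1},\dots,T_{ij_k})\in\Delta$ and $Y_{iJ}=\prod_{j\in J}Y_{ij}$. We write $\av_J$ for the average over the $\binom rk$ sets $J$. Let $\Phi(u)=(u^\gamma)_{|\gamma|\leq d}$ be the vector of monomials of degree at most $d$ in $u\in\R^k$, and let $K(u)=\prod_{a=1}^kW(u_a)$ for a univariate kernel $W$. For $x\in\Delta$, the local polynomial fit \cite{FG} is
\begin{equation}\label{lp}
\widehat\theta(x)\in\operatorname*{arg\,min}_\theta\sum_{i=1}^n\sum_J\bigl(Y_{iJ}-\theta^{\top}\Phi(u_{iJ})\bigr)^2K(u_{iJ}),
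\qquad u_{iJ}=\frac{T_{iJ}-x}{h}.
\end{equation}
Its constant coefficient estimates $g(x)$. Its linear coefficients, divided by $h$, estimate the first derivatives of $g$. This defines $\widehat m,\widehat{\partial m},\widehat G,\widehat{\partial_tG},\widehat{\partial_sG}$, and we set $\widehat D(t)=\widehat G(t,t)$ and $\widehat{\partial D}(t)=\widehat{\partial_tG}(t,t)+\widehat{\partial_sG}(t,t)$. The plug-in estimators are
\begin{align*}
\widehat\mu(t)&=\frac{\widehat{\partial m}(t)}{\widehat m(t)}\,\mathbb I\bigl(\widehat m(t)\neq0\bigr),
\qquad\quad
\widehat\sigma^2_D(t)=\widehat{\partial D}(t)-2\widehat\mu(t)\widehat D(t),\\
\widehat\sigma^2_T(t)&=\frac1{1-t}\int_t^1\Bigl(\widehat{\partial_tG}(t,s)-\widehat\mu(t)\widehat D(t)-\int_t^s\widehat\mu(u)\,\widehat{\partial_tG}(t,u)\,du\Bigr)ds.
\end{align*}
At $t=1$, the last average means the value of the integrand at $s=1$.

\subsection{Asymptotic Theory}

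The kernel $W$ may depend on $n$. We take it even and nonincreasing on $[0,\infty)$, with
\begin{equation}\label{kernel}
c_0\,\mathbb I(|u|\leq c_0)\leq W(u)\leq Ce^{-c_0|u|}
\end{equation}
for a fixed $c_0\in(0,1)$. The rates of \cite{MSP} are
\[
\mathcal R(n)=\Bigl[\frac{\log n}{n}\Bigl(1+\frac1{rh_m}\Bigr)\Bigr]^{1/2}+h_m^{d+1},\qquad
\mathcal Q(n)=\Bigl[\frac{\log n}{n}\Bigl(1+\frac1{rh_G}+\frac1{r^2h_G^2}\Bigr)\Bigr]^{1/2}+h_G^{d+1}.
\]
They are the cases $k=1$ and $k=2$ of
\[
\varepsilon=\sqrt{\ell v}+h^{d+1},\qquad v=\sum_{j=0}^k(rh)^{-j}.
\]
The remaining conditions are:
\begin{itemize}
\item[\textbf{C(2)}] $M^{-1}\leq f\leq M$ on $[0,1]$, for some $M$.
\item[\textbf{C(3)}] $\E|U_{11}|^\rho<\infty$ and $\E|X(0)|^\rho<\infty$.
\item[\textbf{C(4)}] $\varepsilon\to0$ and $h^{-k}\ell^{1-k/\rho}=O(\varepsilon)$.
\end{itemize}
We say that \textbf{C(4)} holds for $h_m$, or for $h_G$, when it holds with $k=1$, or with $k=2$. Up to logarithms, it says that one response of size $n^{k/\rho}$, carrying the weight $1/(nh^k)$, does not exceed the rate.

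\begin{theorem}\label{thm:mG}
Assume \textbf{C(0)}, \textbf{C(2)} and \textbf{C(3)}. If $\rho>2$ and \textbf{C(4)} holds for $h_m$, then almost surely
\[
\|\widehat m-m\|=O(\mathcal R(n)),\qquad \|\widehat{\partial m}-\partial m\|=O(h_m^{-1}\mathcal R(n)).
\]
If $\rho>4$ and \textbf{C(4)} holds for $h_G$, then almost surely
\[
\|\widehat G-G\|=O(\mathcal Q(n)),\qquad
\|\widehat{\partial_tG}-\partial_tG\|+\|\widehat{\partial_sG}-\partial_sG\|=O(h_G^{-1}\mathcal Q(n)).
\]
\end{theorem}

\begin{theorem}\label{thm:main}
Assume \textbf{C(0)}--\textbf{C(3)} with $\rho>2$, and \textbf{C(4)} for $h_m$. Then almost surely
\begin{equation}\label{rate:mu}
\sup_{0\leq t\leq1}|\widehat\mu(t)-\mu(t)|=O(h_m^{-1}\mathcal R(n)).
\end{equation}
If also $\rho>4$ and \textbf{C(4)} holds for $h_G$, then almost surely
\begin{equation}\label{rate:sigma}
\sup_{0\leq t\leq1}|\widehat\sigma^2(t)-\sigma^2(t)|=O\bigl(h_m^{-1}\mathcal R(n)+h_G^{-1}\mathcal Q(n)\bigr)
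\end{equation}
for $\widehat\sigma^2=\widehat\sigma_D^2$. The same holds for $\widehat\sigma^2=\widehat\sigma_T^2$, as long as the rate in \eqref{rate:mu} stays bounded.
\end{theorem}

\begin{remark}[Comparison with the hypotheses of \cite{MSP}]\label{rem:compare}
Conditions \textbf{C(0)}, \textbf{C(1)} and \textbf{C(3)} are unchanged. The other hypotheses spell out what is used there.

\emph{Bandwidths.} Step IV of the proof of \cite[Theorem 1]{MSP} takes the truncation level $Q_n=(h^4v/\ell)^{1/2}$ and requires $(\ell h^4v)^{-1/2}Q_n^{1-\alpha}=O(1)$, where $\alpha=\rho/2$ is the number of moments available for the products. Together with its analogue for the mean, this amounts to
\begin{equation}\label{LH}
\ell^{1-2k/\rho}=O(h^{2k}v).
\end{equation}
Li and Hsing \cite[(C5), (C6)]{LH} assume the same with $o$ in place of $O$. For $h\to0$, \eqref{LH} implies \textbf{C(4)}. Indeed it gives $\ell^{1-k/\rho}=O(h^k\sqrt{\ell v})$, and also $\ell v=O(\ell^{2k/\rho})$ because $h^kv\leq3$. As for the proviso on $\widehat\sigma^2_T$, it only excludes cases in which \eqref{rate:sigma} is unbounded. The proof of \cite[Theorem 2]{MSP} uses the uniform consistency of $\widehat{\partial m}$, for which it needs $h_m^{-1}\mathcal R(n)\to0$.

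\emph{Design.} In \cite{MSP} the density is bounded and strictly positive on $[0,1]$. We read positivity as a lower bound. This is automatic for continuous $f$, and it is needed there to invert the design matrices uniformly.

\emph{Kernels.} Two symmetric kernels are proposed in \cite{MSP}, in terms of a sequence $a_n\to0$. One equals $e^{-|u|/a_1}$ for $|u|<1$ and $e^{-|u|/a_n}$ otherwise. It meets our requirements as soon as $a_n\leq a_1$, and so does the Epanechnikov kernel of their simulations. The other is $e^{-|u|/a_n}$, which is the kernel $e^{-|u|}$ used at bandwidth $a_nh$. It is covered with that bandwidth, and Remark \ref{rem:kernel} shows that the nominal one cannot be used instead.
\end{remark}

Both theorems rest on the following lemma, in which $\osc_IS=\sup_IS-\inf_IS$.

\begin{lemma}\label{lem}
Let $\varepsilon=\varepsilon(n)$ be any positive sequence. For each $n$, let $S_1,\dots,S_n$ be i.i.d.\ random functions (depending on $n$) on a set covered by at most $n^6$ nonrandom cells $I$. Suppose that
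\begin{itemize}
\item[(a)] $\E\sup_IS_1^2\leq C\varepsilon^2/\ell$ for every cell;
\item[(b)] $\E\osc_IS_1\leq C\varepsilon$ for every cell;
\item[(c)] $\sum_{i\leq n}(\ell\|S_i\|/\varepsilon)^p=O(\log n)$ almost surely, for some fixed $p\geq1$.
\end{itemize}
Then $\|n^{-1}\sum_{i\leq n}S_i-\E S_1\|=O(\varepsilon)$ almost surely.
\end{lemma}

All proofs are given in the Appendix.

\section{Extensions}\label{sec:ext}

\subsection{The role of the bandwidth condition}

In many situations the rates hold for all bandwidths for which they are informative.

\begin{proposition}\label{prop:drop}
In Theorems \ref{thm:mG} and \ref{thm:main}, condition \textbf{C(4)} can be replaced by ``$h\to0$ and $\varepsilon/h$ is bounded'':
\begin{itemize}
\item[(i)] for $h_m$, if $\rho>3$;
\item[(ii)] for $h_G$, if $\rho>4$ and $\E|X(0)|^{\rho_0}<\infty$ for some $\rho_0>8$, as when $X(0)$ is deterministic;
\item[(iii)] for $h_G$, if $\rho>4$ and $rh_G$ is bounded away from zero.
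\end{itemize}
\end{proposition}

Parts (i) and (iii) give the dense rates of \cite[Corollary 1]{MSP} by substitution. This includes the case $d=1$, where \eqref{LH} fails for $h_G$ whatever the value of $\rho$.

\begin{corollary}
Assume \textbf{C(0)}--\textbf{C(3)} with $\rho>4$. If $h_m\asymp h_G\asymp\ell^{1/(2d+2)}$ and $rh_G\geq c$, then the uniform errors of $\widehat\mu$, $\widehat\sigma_D^2$ and $\widehat\sigma_T^2$ are almost surely $O(\ell^{d/(2d+2)})$.
\end{corollary}

In general, however, some condition is necessary, even at the usual bandwidths $n^{-1/5}$ and $n^{-1/6}$.

\begin{proposition}\label{prop:counter}
Let $d=1$, $r=2$, $f=1$, $\mu=0$, $\sigma=1$, $U_{ij}=0$, and $\PP(X(0)>y)=y^{-\tau}$ for $y\geq1$, so that \textbf{C(0)}--\textbf{C(3)} hold for all $\rho<\tau$.
\begin{itemize}
\item[(i)] If $h_m=n^{-\lambda}$ with $1/5\leq\lambda<1/3$, and $2<\tau<2/(1-\lambda)$, then \eqref{rate:mu} fails with positive probability.
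\item[(ii)] If $h_m=n^{-1/5}$, $h_G=n^{-1/6}$ and $4<\tau<5$, then \eqref{rate:sigma} fails for $\widehat\sigma^2_D$ with positive probability.
\end{itemize}
\end{proposition}

For the bandwidths in (i), \textbf{C(4)} holds when $\rho>2/(1-\lambda)$, so its exponent is sharp there. Letting $\lambda\uparrow1/3$ shows that the threshold $3$ in Proposition \ref{prop:drop}(i) cannot be lowered.

\begin{remark}\label{rem:kernel}
Take $W(u)=e^{-|u|}$, $\lambda=0.3$ and $\tau=2.8$ in (i). The same estimator arises from the kernel $e^{-|u|/a_n}$ with $a_n=n^{-1/10}$ and nominal bandwidth $n^{-1/5}$, which satisfies \textbf{C(4)} with $\rho=2.6$. The rate \eqref{rate:mu} computed from the nominal bandwidth is smaller than the one that fails, so it fails too.
\end{remark}

\subsection{Other Time-Inhomogeneous Models}

The proof of Theorem \ref{thm:mG} uses \eqref{sde} only through $\E\|X\|^\rho<\infty$ and $m,G\in C^{d+1}$. It therefore applies to the other equations of \cite{MSP},
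\[
dX=\mu X^\alpha dt+\sigma X^\beta dB,\qquad \alpha\in\{0,1\},\quad\beta\in\{0,1/2,1\},
\]
with $X\geq0$ if $\beta=1/2$. Indeed, for coefficients of linear growth one has $\E\|X\|^\rho\leq C(1+\E|X(0)|^\rho)$ when $\rho\geq2$ \cite[Section 2.4]{Mao}. With $(m_0,m_1,m_2)=(1,m,D)$, It\^o's formula gives the linear equations $\partial m=\mu m_\alpha$ and $\partial D=2\mu m_{1+\alpha}+\sigma^2m_{2\beta}$. Also $G(t,s)=D(t)\exp\int_t^s\mu$ if $\alpha=1$, and $G(t,s)=D(t)+m(t)\int_t^s\mu$ if $\alpha=0$. Hence \textbf{C(0)} gives the required smoothness.

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{Proof of the Results of Section \ref{sec:main}}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
With $\phi(t)=\exp\int_0^t\mu$, the solution is $X(t)=\phi(t)\bigl(X(0)+\int_0^t(\sigma/\phi)\,dB\bigr)$. The integral is a Gaussian martingale independent of $X(0)$. Doob's inequality gives $\E\|X\|^\rho<\infty$, and
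\[
m=m(0)\phi,\qquad D(t)=\phi(t)^2\Bigl(D(0)+\int_0^t\frac{\sigma^2}{\phi^2}\Bigr),\qquad G(t,s)=D(t)\frac{\phi(s)}{\phi(t)}.
\]
These functions are $C^{d+1}$. Differentiating, $\partial D=2\mu D+\sigma^2$ and $\partial_tG(t,s)=(\sigma^2+\mu D)(t)\,\phi(s)/\phi(t)$. Now \eqref{pde} follows from $\int_t^s\mu\phi=\phi(s)-\phi(t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem}]
Fix a cell $I$ and put $y_i=(\ell/\varepsilon)\sup_IS_i$. By independence and \eqref{key},
\[
\E\exp\sum_{i\leq n}(y_i-|y_i|^p)\leq(1+\E y_1+\E y_1^2)^n\leq\exp(n\E y_1+n\E y_1^2).
\]
By Markov's inequality, outside an event of probability at most $n^{-8}$,
\[
\sum_{i\leq n}y_i\leq n\E y_1+n\E y_1^2+\sum_{i\leq n}|y_i|^p+8\log n.
\]
By Borel--Cantelli, almost surely this holds for all cells once $n$ is large. By (a) and (c), the last three terms are $O(\log n)$, uniformly in $I$. Multiply by $\varepsilon/\log n$ and use (b): for every cell $I$ and every $x\in I$,
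\[
\frac1n\sum_{i\leq n}S_i(x)\leq\frac1n\sum_{i\leq n}\sup_IS_i\leq\E\sup_IS_1+O(\varepsilon)\leq\E S_1(x)+O(\varepsilon).
\]
The same argument applies to $-S_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mG}]
Fix $k\in\{1,2\}$, with $\rho>2k$. By \textbf{C(4)}, $h\to0$ and $\ell=o(h^k)$, so we may assume $1/n\leq h\leq1$. The measurement scheme and Proposition \ref{prop:moments} give
\begin{equation}\label{facts}
\E[Y_{iJ}\mid T]=g(T_{iJ}),\qquad \E[Y_{iJ}^2\mid T]\leq C,\qquad \E\av_J\varphi(T_{iJ})=\int_\Delta\varphi(y)\pi(y)\,dy.
\end{equation}
Here $T$ is the whole design, $\varphi$ is any bounded measurable function, and $\pi(y)=k!\prod_af(y_a)$ satisfies $c\leq\pi\leq C$. The normal equations of \eqref{lp} are $\widehat A\widehat\theta=\widehat b$, where
\[
\widehat A(x)=\frac1{nh^k}\sum_{i\leq n}\av_J\,(K\Phi\Phi^\top)(u_{iJ}),\qquad
\widehat b(x)=\frac1{nh^k}\sum_{i\leq n}\av_J\,(K\Phi)(u_{iJ})\,Y_{iJ}.
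\]
Let $A(x)$ and $b(x)$ be their expectations.

\medskip\noindent\textsc{I. The random part.}
Every entry of $\widehat A$ or $\widehat b$ has the form $n^{-1}\sum_iS_i$, with
\[
S_i(x)=h^{-k}\av_J\,\psi(u_{iJ})Z_{iJ},\qquad \psi(u)=\prod_{a=1}^ku_a^{\gamma_a}W(u_a),\qquad Z_{iJ}=1\ \text{ or }\ Z_{iJ}=Y_{iJ},
\]
and $\gamma_a\leq2d$. By \eqref{kernel}, each factor of $\psi$ is at most $Ce^{-c|u_a|}$ in absolute value. Each factor also has total variation at most $C$: on $[j,j+1]$, $j\geq0$, it is a product of two nonnegative monotone functions, so its variation there is at most $2(j+1)^{2d}W(j)$. Cut $\Delta$ into cells by a grid of mesh $n^{-3}$. We check the hypotheses of Lemma \ref{lem}.

(a) Fix a point $x$ of the cell $I$. Since $n^{-3}\leq h$, moving $x$ within $I$ changes the exponential bound on $\psi$ by at most a constant factor. Conditioning on $T$ and using $\E[\,|Z_{1J}Z_{1J'}|\mid T]\leq C$, we get
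\[
\E\sup_IS_1^2\leq\frac{C}{(rh)^{2k}}\,\E\Bigl(\sum_{j_1,\dots,j_k\text{ distinct}}\ \prod_{a=1}^ke^{-c|\tilde T_{1j_a}-x_a|/h}\Bigr)^2.
\]
Expand the square. For $k\leq q\leq2k$, at most $Cr^q$ terms involve exactly $q$ distinct indices. Each has expectation at most $Ch^q$, as one sees by keeping one factor per index and bounding the others by $1$. Hence $\E\sup_IS_1^2\leq Cv\leq C\varepsilon^2/\ell$.

(b) As a function of $T_{1j_a}-x_a$, each factor of $\psi$ is a difference of two nondecreasing functions bounded by $C$. Let $F$ be one of them and let $\eta=n^{-3}$. As $x_a$ ranges over $[z,z+\eta]$, the oscillation of $F(t-x_a)$ is $F(t-z)-F(t-z-\eta)$, whose integral in $t$ is at most $C\eta$. The oscillation of a product of bounded factors is at most a constant times the sum of their oscillations. So \eqref{facts} gives $\E\osc_IS_1\leq Ch^{-k}n^{-3}\leq C/n\leq C\varepsilon$.

(c) We have $\|S_i\|\leq Ch^{-k}\av_J|Z_{iJ}|\leq Ch^{-k}\xi_i^k$, where
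\[
\xi_i=1+\|X_i\|+\sup_{N\geq1}\frac1N\sum_{j\leq N}|U_{ij}|.
\]
The $\xi_i$ are i.i.d.\ and do not depend on $n$. The averages form a reverse martingale in $N$, so $\E\xi_1^\rho<\infty$ by Doob's inequality. Take $p=\rho/k$. Condition \textbf{C(4)} says that $(\ell h^{-k}/\varepsilon)^p\leq C\ell$. By the strong law,
\[
\sum_{i\leq n}(\ell\|S_i\|/\varepsilon)^p\leq C\ell\sum_{i\leq n}\xi_i^\rho=O(\log n)\qquad\text{almost surely}.
\]

Lemma \ref{lem} now shows that $\widehat A-A$ and $\widehat b-b$ are almost surely $O(\varepsilon)$, uniformly on $\Delta$.

\medskip\noindent\textsc{II. The deterministic part.}
By \eqref{facts}, with both integrals taken over $(\Delta-x)/h$,
\[
A(x)=\int(K\Phi\Phi^\top)(u)\,\pi(x+hu)\,du,\qquad b(x)=\int(K\Phi)(u)\,g(x+hu)\,\pi(x+hu)\,du.
\]
Let $\theta(x)=(h^{|\gamma|}\partial^\gamma g(x)/\gamma!)_{|\gamma|\leq d}$. Since $\Delta$ is convex, Taylor's theorem gives $|g(x+hu)-\Phi(u)^\top\theta(x)|\leq C|hu|^{d+1}$ on the domain of integration. With \eqref{kernel}, this yields $|b-A\theta|\leq Ch^{d+1}$.

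By convexity again, the domain of integration contains $c_0(\Delta-x)$, and on this set $K\geq c_0^k$. For any unit vector $z$, therefore,
\[
z^\top A(x)z\geq c\int_\Delta\bigl(z^\top\Phi(c_0(y-x))\bigr)^2dy.
\]
The right side does not depend on $n$ and is continuous in $(x,z)$. It is positive, because a nonzero polynomial cannot vanish on an open set. By compactness, the eigenvalues of $A(x)$ are bounded away from zero, uniformly in $x$ and $n$.

\medskip\noindent\textsc{III. Conclusion.}
Since $\varepsilon\to0$, almost surely $\widehat A(x)^{-1}$ exists and is uniformly bounded for large $n$. Hence, uniformly on $\Delta$,
\[
\widehat\theta-\theta=\widehat A^{-1}\bigl[(\widehat b-b)+(b-A\theta)+(A-\widehat A)\theta\bigr]=O(\varepsilon).
\]
The constant and linear coordinates of this relation are the assertions of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \textbf{C(1)} and Proposition \ref{prop:moments}, $\inf|m|>0$ and $\partial m=\mu m$. By Theorem \ref{thm:mG}, almost surely $\inf|\widehat m|\geq\frac12\inf|m|$ for large $n$, and then
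\[
\widehat\mu-\mu=\frac{(\widehat{\partial m}-\partial m)-\mu(\widehat m-m)}{\widehat m}.
\]
This gives \eqref{rate:mu}. Let $\omega$ denote the rate in \eqref{rate:sigma}. By Theorem \ref{thm:mG}, the errors of $\widehat{\partial D}$ and $\widehat{\partial_tG}$ are $O(\omega)$, and $\widehat D$ stays bounded. Thus
\[
\widehat\mu\widehat D-\mu D=(\widehat\mu-\mu)\widehat D+\mu(\widehat D-D)=O(\omega)
\]
uniformly, which settles $\widehat\sigma_D^2$. If the rate in \eqref{rate:mu} is bounded, then so is $\widehat\mu$, and in the same way
\[
\widehat\mu(u)\widehat{\partial_tG}(t,u)-\mu(u)\partial_tG(t,u)=O(\omega).
\]
By \eqref{pde}, the integrand defining $\widehat\sigma_T^2(t)$ is then $\sigma^2(t)+O(\omega)$, uniformly on $\bigtriangleup$. So is its average over $s\in[t,1]$.
\end{proof}

\subsection*{Proof of the Results of Section \ref{sec:ext}}

We keep the notation of the proof of Theorem \ref{thm:mG}.

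\begin{proof}[Proof of Proposition \ref{prop:drop}]
Since $\sqrt\ell\leq\varepsilon=O(h)$, we still have $\varepsilon\to0$ and eventually $h\geq1/n$. Only hypothesis (c) needs a new proof. It holds for large $p$ if $(\ell/\varepsilon)\max_{i\leq n}\|S_i\|=O(n^{-c})$ almost surely. To show this we bound the number of measurements in a window, in the spirit of \cite{ZWY}.

Cover $[0,1]$ by at most $n$ consecutive intervals of length $h$. The number $N$ of times of a given path in a given interval satisfies $\E e^N\leq e^{2Mrh}$. By Markov's inequality and Borel--Cantelli, eventually all these numbers are at most $2Mrh+4\log n$. Summing the exponential bound on $\psi$ over the intervals gives
\[
h^{-k}\av_J|\psi(u_{iJ})|\leq Cv\log^2n\qquad\text{for all }i\leq n,\ x\in\Delta.
\]

Put $q=k+2<\rho$, and let $\rho_0=\rho$ in cases (i) and (iii). We have $|Z_{iJ}|\leq\zeta_i^k+V_{iJ}$, where
\[
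\zeta_i=1+\|X_i\|,\qquad V_{iJ}=\prod_{j\in J}(\zeta_i+|U_{ij}|)-\zeta_i^k.
\]
Each $V_{iJ}$ is a sum of products of independent factors, so $\E V_{iJ}^\rho<\infty$. By exchangeability, $\av_JV_{iJ}^q$ is a reverse martingale in $r$. By Doob's inequality in $L^{\rho/q}$, the i.i.d.\ variables $\eta_i=\sup_{r\geq2}(\av_JV_{iJ}^q)^{1/q}$ have a finite $\rho$th moment. The strong law then gives $\max_{i\leq n}\eta_i=O(n^{1/\rho})$, and likewise $\max_{i\leq n}\zeta_i=O(n^{1/\rho_0})$. By H\"older's inequality,
\[
\|S_i\|\leq C(\log n)^2\bigl(v\,\zeta_i^k+v^{1-1/q}h^{-k/q}\eta_i\bigr).
\]
Since $\ell/\varepsilon\leq\sqrt{\ell/v}$ and $1/2-1/q=k/(2q)$, it follows that
\[
\frac\ell\varepsilon\max_{i\leq n}\|S_i\|=O(\log^3n)\Bigl(\sqrt v\,n^{k/\rho_0-1/2}+(\sqrt v/h)^{k/q}\,n^{1/\rho-1/2}\Bigr).
\]
As $\varepsilon/h$ is bounded, $(\sqrt v/h)^{k/q}=O(n^{1/2-1/q})$, so the second term in the bracket is $O(n^{1/\rho-1/q})$. From $v\leq3h^{-k}$ we get $\sqrt v\leq C(\sqrt v/h)^{k/q}$, so the first term is $O(n^{k/\rho_0-1/q})$. Both exponents are negative in cases (i) and (ii), where $\rho_0>kq$. In case (iii), $v$ is bounded and the first term is $O(n^{2/\rho-1/2})$, which again suffices.
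\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Take $k=1$ in (i) and $k=2$ in (ii). Put $y=(nh^{k-1})^{1/\tau}$ and $\delta=y^k/(nh^k)$. Here $\varepsilon\asymp(\ell/h^k)^{1/2}$, and the conditions on $\tau$ give $\delta\to0$ and $\varepsilon=o(\delta)$. We show that a single path can move the fit by an amount of order $\delta$.

Let $E_i$ be the event that
\[
y<X_i(0)\leq2y,\qquad\|X_i-X_i(0)\|\leq1,\qquad \tfrac14\leq T_{i1}\leq\tfrac12,
\]
and, if $k=2$, that also $T_{i2}-T_{i1}\leq c_0h/2$. These events are independent and $\PP(E_i)\asymp1/n$, so $\PP(\bigcup_{i\leq n}E_i)\geq c$. On $E_i$ put $t_i=T_{i1}-c_0h/2$ and $x_i=(t_i,\dots,t_i)\in\Delta$.

Condition on the data of path $i$. By the computation in Step I(a), the contributions of the other paths to $\widehat A(x_i)$ and $\widehat b(x_i)$ have variances $O(\varepsilon^2/\log n)$. By Chebyshev's inequality, they are within $\varepsilon$ of their means except with probability $O(1/\log n)$. Intersected with $E_i$ and summed over $i$, these exceptions have probability $O(1/\log n)$. So, with probability bounded away from zero, there is an $i$ such that $E_i$ occurs and, at the point $x_i$,
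\begin{equation}\label{outlier}
\widehat A=A+O(\varepsilon),\qquad \widehat A(\widehat\theta-\theta)=z+O(\varepsilon),\qquad
z=\frac1{nh^k}\av_J\,(K\Phi)(u_{iJ})Y_{iJ}.
\end{equation}
Here we used Step II and $1/(nh^k)=O(\varepsilon)$, and the constants are nonrandom. As $|z|\leq C\delta$, we get $\widehat\theta-\theta=O(\delta)$.

Let $e=(0,1)^\top$ if $k=1$ and $e=(0,1,1)^\top$ if $k=2$. All the $u_{iJ}$ have positive coordinates, those for $J=\{1,\dots,k\}$ lie in $[c_0/2,c_0]$, and $Y_{iJ}\geq(y-1)^k$. Hence $e^\top z\geq c\delta$.

Up to $o(1)$, the matrix $A(x_i)$ is the integral of $k!\,K\Phi\Phi^\top$ over $\R$ if $k=1$, and over $\{u_1\leq u_2\}$ if $k=2$. The symmetry $u\mapsto-u$, respectively $(u_1,u_2)\mapsto(-u_2,-u_1)$, shows that $e$ is an eigenvector of this integral, with an eigenvalue in $(0,C]$. Multiplying the second relation in \eqref{outlier} by $e^\top$ therefore gives $e^\top(\widehat\theta-\theta)\geq c\delta$.

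In (i) this says that $\widehat{\partial m}(t_i)\geq c\delta/h$. Since $\widehat m(t_i)=m(0)+o(1)$, also $\widehat\mu(t_i)\geq c\delta/h$. In (ii) it says that $\widehat{\partial D}(t_i)-1\geq c\delta/h$, and so $\widehat\sigma_D^2(t_i)-1\geq c\delta/h-C\|\widehat\mu\|$. In that case Theorem \ref{thm:main} with $\rho=4$ gives $\|\widehat\mu\|=O(h_m^{-1}\mathcal R(n))$ almost surely, and $h_m^{-1}\mathcal R(n)=O(\varepsilon/h)$.

In both cases the claimed rate is $O(\varepsilon/h)=o(\delta/h)$. Events whose probabilities are bounded away from zero occur infinitely often with positive probability, and the result follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BT} B. Bercu and A. Touati. Exponential inequalities for self-normalized martingales with applications. \emph{Ann. Appl. Probab.} 18, 2008.
\bibitem{Cat} O. Catoni. Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48, 2012.
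\bibitem{CGC} F. Comte and V. Genon-Catalot. Nonparametric drift estimation for i.i.d.\ paths of stochastic differential equations. \emph{Ann. Statist.} 48, 2020.
\bibitem{Del} B. Delyon. Exponential inequalities for sums of weakly dependent variables. \emph{Electron. J. Probab.} 14, 2009.
\bibitem{FG} J. Fan and I. Gijbels. \emph{Local Polynomial Modelling and Its Applications}. Chapman \& Hall, 1996.
\bibitem{FGL} X. Fan, I. Grama and Q. Liu. Exponential inequalities for martingales with applications. \emph{Electron. J. Probab.} 20, 2015.
\bibitem{HJS} W. H\"ardle, P. Janssen and R. Serfling. Strong uniform consistency rates for estimators of conditional functionals. \emph{Ann. Statist.} 16, 1988.
\bibitem{JDP} B. K. Jha, S. S. Dhar and A. A. Panda. Least square estimation: SDEs perturbed by L\'evy noise with sparse sample paths. arXiv:2512.24005.
\bibitem{LH} Y. Li and T. Hsing. Uniform convergence rates for nonparametric regression and principal component analysis in functional/longitudinal data. \emph{Ann. Statist.} 38, 3321--3351, 2010.
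\bibitem{Mao} X. Mao. \emph{Stochastic Differential Equations and Applications}, 2nd edition. Horwood, 2007.
\bibitem{MR} N. Marie and A. Rosier. Nadaraya--Watson estimator for i.i.d.\ paths of diffusion processes. \emph{Scand. J. Stat.} 50, 2023.
\bibitem{MP} N. Mohammadi and V. M. Panaretos. Functional data analysis with rough sample paths? \emph{J. Nonparametr. Stat.}, 2024. arXiv:2105.12035.
\bibitem{MSP} N. Mohammadi, L. V. Santoro and V. M. Panaretos. Nonparametric estimation for SDE with sparsely sampled paths: an FDA perspective. arXiv:2110.14433. All references are to the arXiv text.
\bibitem{VW} A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
\bibitem{YMW} F. Yao, H.-G. M\"uller and J.-L. Wang. Functional data analysis for sparse longitudinal data. \emph{J. Amer. Statist. Assoc.} 100, 2005.
\bibitem{ZW} X. Zhang and J.-L. Wang. From sparse to dense functional data and beyond. \emph{Ann. Statist.} 44, 2281--2321, 2016.
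\bibitem{ZWY} H. Zhou, D. Wei and F. Yao. Theory of functional principal component analysis for discretely observed data. arXiv:2209.08768.
\end{thebibliography}

\end{document}
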